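\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\renewcommand{\phi}{\varphi}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}

\title{The affine Tverberg theorem below the Tverberg dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avvakumov and Karasev showed that every affine map to $\R^d$ from a convex polytope of dimension $N=(d+1)(r-1)$ sends some $r$ pairwise disjoint faces to sets with a common point. We lower this dimension for every $r\geq3$:

If the polytope has at least $N+1$ vertices, then dimension $N-\max\{1,\lfloor (q-1)/4\rfloor\}$ is enough, where $q$ is the largest prime power dividing $r$. The same holds for Cohen--Macaulay polytopal complexes, and for simplicial ones the saving is $\lfloor (q-1)/2\rfloor$. No number of vertices allows a saving of $r-1$. So the result is optimal for $r=3$, and the saving is optimal up to a constant factor whenever $r$ is a prime power.
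\end{abstract}

\maketitle

\section{Introduction}

Say that $r$ pairwise disjoint faces of a complex form a \emph{Tverberg $r$-tuple} of a map to $\R^d$ if their images have a common point. By Tverberg's theorem \cite{tverberg}, \emph{every affine map $\Delta^N\to\R^d$ from the simplex of dimension $N=(d+1)(r-1)$ has a Tverberg $r$-tuple.} For $r$ a prime power this is true of continuous maps as well \cite{bss,ozaydin,volovikov}, while for other $r$ the continuous version can fail \cite{mw,frick}.

Tverberg, and B\'ar\'any and Kalai \cite[Conjecture~4.5]{bk}, asked whether the simplex may be replaced by any $N$-dimensional convex polytope. Avvakumov and Karasev \cite{ak} recently proved this for all $r$, together with a version for simplicial $N$-balls and maps affine on faces. Earlier work dealt with special families of polytopes \cite{sz} and, for prime powers, with simplicial spheres \cite{hktt}.

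The dimension in \cite{ak} cannot simply be decreased, because $\Delta^{N-1}$ is a counterexample. But $\Delta^{N-1}$ has only $N$ vertices, and one may ask what dimension is needed once $N+1$ vertices are available. Simon \cite{simon} obtained bounds below $N$ for products of polytopes. For $d\geq2$ we know of no such bound for general polytopes, even when $r$ is a prime. We give one for every $r\geq3$.

An $n$-dimensional polytopal complex $K$ is \emph{Cohen--Macaulay} over $\F_p$ if $\widetilde H_i(K;\F_p)$ and $H_i(K,K\setminus\{x\};\F_p)$ vanish for all $i<n$ and $x\in K$. Convex polytopes, polytopal balls and spheres, and matroid complexes have this property for every $p$. Note also that every $r\geq3$ is divisible by a prime power $q\geq3$.

\begin{theorem}[Tverberg's theorem in smaller dimension]
\label{theorem:main}
Let $d\geq1$, $r\geq3$, $N=(d+1)(r-1)$, and let $q=p^\alpha\geq3$ be a prime power dividing $r$. Let $K$ be a polytopal complex, Cohen--Macaulay over $\F_p$, for example a convex polytope. Put
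\[
k=\max\left\{1,\left\lfloor\frac{q-1}4\right\rfloor\right\}
\]
in general (polytopal case), and
\[
k=\left\lfloor\frac{q-1}2\right\rfloor
\]
if $K$ is simplicial (simplicial case). Suppose that $K$ has at least $N+1$ vertices and
\[
\dim K\geq N-k.
\]
Then every map $\phi:K\to\R^d$ which is affine on each face has a Tverberg $r$-tuple. If $r=q$, then so does every continuous map.
\end{theorem}

\begin{theorem}[Lower bound]
\label{theorem:lower}
Let $2\leq n\leq d(r-1)=N-(r-1)$. There are $n$-dimensional convex polytopes with arbitrarily many vertices which admit affine maps to $\R^d$ without Tverberg $r$-tuples.
\end{theorem}

\begin{remark}
For $r\geq3$, Theorem~\ref{theorem:main} contains both cases of the main theorem of \cite{ak}; for a simplicial $N$-ball, apply it to the boundary sphere. It also shows that $\Delta^{N-1}$ is the only polytope of dimension at least $N-1$ for which the conclusion fails. More generally, any fixed saving $k$ is available for all but finitely many $r$, since the largest prime power divisor of $r$ tends to infinity.

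For $r=3$ the two theorems match: dimension $2d+1$ and $2d+3$ vertices suffice, and neither number can be decreased. For $r$ a prime power the best possible saving for polytopes lies between $\max\{1,\lfloor(r-1)/4\rfloor\}$ and $r-2$. For fixed $d$ and arbitrary $r\to\infty$, passing to the next prime shows that dimension $(d+\frac34+o(1))r$ and $(d+1+o(1))r$ vertices suffice.
\end{remark}

The proof has two independent parts. Theorem~\ref{theorem:zero} reduces the affine problem with $r$ parts to a topological property of the $q$-fold deleted join, and Lemma~\ref{lemma:height} establishes that property. The idea of letting a $p$-group act on the labels of the parts, and using affinity only along its fixed subspace, is due to M.~Blagojevi\'c and P.~Blagojevi\'c \cite{bb1,bb2}. They use it for Tverberg partitions of a simplex with constraints, and their results include the simplicial case of Theorem~\ref{theorem:main} for $k=1$ and for some special complexes. To handle polytopes we combine this idea with the fiberwise maximization from \cite{ak}. The saving in dimension comes from Lemma~\ref{lemma:deleted-join}, which bounds the acyclicity of a deleted join in terms of depth, and from Lemma~\ref{lemma:excess}, which bounds the depth lost by discarding the faces that are not simplices.

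\begin{remark}
The statement one would like to have is that dimension $d(r-1)+1$ and $N+1$ vertices always suffice for a convex polytope. We neither prove nor disprove it in general. It is true for $r=2$ by \cite{ak} and for $r=3$ by Theorem~\ref{theorem:main}. It is also true for $d=1$. Indeed, order the vertices by the value of $\phi$ and let $w$ be the $r$th one. By the theorems of Balinski \cite[Theorem~3.14]{ziegler} and Menger, there are $r-1$ disjoint edge paths avoiding $w$ from the first $r-1$ vertices to the last $r-1$. Each of them has an edge whose image contains $\phi(w)$.
\end{remark}

\section{Standard preparations}

Until Section~\ref{section:lower} we fix $d,r,N,q$ as in Theorem~\ref{theorem:main} and put
\[
G=(\mathbb Z/p)^\alpha,\qquad s=r/q.
\]
Homology and cohomology are taken over $\F_p$. A \emph{polytopal complex} is a finite family of convex polytopes in a Euclidean space, closed under taking faces, in which any two members meet in a common face. We identify it with its union. The empty set counts as a face, and a polytope is regarded as the complex of all its faces, itself included. The \emph{rank} of a face is $\rk F=\dim F+1$.

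For a space $X$ put
\[
\eta(X)=\min\{j\geq0:\widetilde H_{j-1}(X)\neq0\},
\]
with $\eta(X)=\infty$ for acyclic $X$. Thus $\eta(X)\geq1$ means that $X$ is nonempty. By the K\"unneth formula, $\eta(X*X')=\eta(X)+\eta(X')$ for finite complexes.

For a finite set $I$, we write the points of the join of copies of $K$ indexed by $I$ as $\bigoplus_i t_ix_i$. The \emph{deleted join} $D_I(K)$ is the subcomplex formed by the joins of pairwise disjoint faces $F_i$, $i\in I$. The group $G$ acts on $D_G(K)$ by permuting the factors, and this action is free on the nonempty faces.

Define the \emph{height} $\hgt K$ as the supremum of $\eta(X)$ over all finite $G$-complexes $X$ admitting an equivariant map to $D_G(K)$. We use three simple properties.
\begin{itemize}
\item[(H1)] $\hgt K\geq\eta(D_G(K))$. In particular, a point has height at least $1$.
\item[(H2)] $\hgt(K*K')\geq\hgt K+\hgt K'$, because $D_G(K*K')=D_G(K)*D_G(K')$.
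\item[(H3)] If a continuous map $K'\to K$ takes any two disjoint faces into two disjoint subcomplexes, then $\hgt K\geq\hgt K'$, because the map induces an equivariant map of deleted joins. This applies to the inclusion of a subcomplex.
\end{itemize}

Label the $r$ parts by $I=G\times\{1,\ldots,s\}$, with $G$ acting on the first coordinate, and put $D=D_I(K)$. Let
\[
\Omega=\Bigl\{(a_c)_{c\in I}\in(\R^{d+1})^I:\ \sum_c a_c=0\Bigr\},\qquad\dim\Omega=N.
\]
As in Sarkaria's method \cite{sarkaria}, let $\Phi:K^{*r}\to\Omega$ send $\bigoplus_c t_cx_c$ to the orthogonal projection to $\Omega$ of the vector $\bigl(t_c(\phi(x_c),1)\bigr)_{c\in I}$. The map $\Phi$ is equivariant, and it is affine on faces if $\phi$ is.

\begin{theorem}
\label{theorem:zero}
Let $K$ be any polytopal complex with $\hgt K\geq N+1$. Suppose that $\phi:K\to\R^d$ is affine on faces, or that $r=q$ and $\phi$ is continuous. Then $0\in\Phi(D)$.
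\end{theorem}

\begin{lemma}[Height of a Cohen--Macaulay complex]
\label{lemma:height}
Let $K$ be an $n$-dimensional polytopal complex with $v$ vertices, Cohen--Macaulay over $\F_p$, and let $k$ be as in Theorem~\ref{theorem:main}. Then
\[
\hgt K\geq\min\{v,\ n+1+k\}.
\]
\end{lemma}

\begin{proof}[Deduction of Theorem~\ref{theorem:main} from Theorem~\ref{theorem:zero} and Lemma~\ref{lemma:height}]
The lemma gives $\hgt K\geq N+1$, so $\Phi$ vanishes at some point $\bigoplus_c t_cx_c$ of $D$. This means that the $r$ vectors $t_c(\phi(x_c),1)$ are equal. Hence every $t_c$ is $1/r$ and the points $\phi(x_c)$ coincide. The points $x_c$ lie in pairwise disjoint faces, which form a Tverberg $r$-tuple.
\end{proof}

\section{Proof of Theorem~\ref{theorem:zero} modulo a lemma}

Write $H_G^*$ for Borel cohomology and put $\Lambda=H^*(BG)$. We need the following standard facts; see \cite{bz} for the first two and \cite[Chapter~VII]{brown} for the third.
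\begin{itemize}
\item[(E1)] If $\eta(X)\geq N+1$ for a $G$-space $X$, then $\Lambda^N\to H^N_G(X)$ is injective.
\item[(E2)] The ring $\Lambda$ is nonzero in every nonnegative degree. The mod $p$ Euler class of a real representation of $G$ without nonzero fixed vectors is not a zero divisor in $\Lambda$. (It is a product of nonzero elements of a polynomial subring over which $\Lambda$ is free.)
\item[(E3)] $H_G^*(X,A)=\Ext^*_{\F_p[G]}(C_*(X,A),\F_p)$. So an equivariant chain map of any degree induces a map in $H_G^*$ which is $\Lambda$-linear up to sign.
\end{itemize}

We also use the Vietoris--Begle theorem \cite[Theorem~6.9.15]{spanier} in this form. If all fibers of a semialgebraic continuous map between compact semialgebraic sets have $\eta\geq\rho\geq1$, then the induced map in homology is bijective in degrees at most $\rho-2$ and surjective in degree $\rho-1$.

\begin{proof}[Proof of Theorem~\ref{theorem:zero} modulo a lemma]
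Suppose that $0\notin\Phi(D)$. Split $\Omega=\Omega^G\oplus\Omega'$, where
\[
M:=\dim\Omega^G=(d+1)(s-1).
\]
Let $\varepsilon\in\Lambda^{N-M}$ be the Euler class of $\Omega'$, and let $B$ be the unit ball of $\Omega^G$. When $M=0$, the ball is a point and $\partial B=\varnothing$. Put $L=D_G(K)$.

\begin{lemma}
\label{lemma:Y}
One can assign to every nonempty face $R$ of $L$ a compact semialgebraic set $Y(R)\subset D\times B$ so that:
\begin{itemize}
\item[$(I)$] $Y(gR)=gY(R)$ for $g\in G$, and $Y(R')\subset Y(R)$ for $R'\subset R$.
\item[$(II)$] $\langle y,\Phi(z)\rangle\geq0$ for all $(z,y)\in Y(R)$.
\item[$(III)$] Every fiber of the projection $Y(R)\to B$ has $\eta\geq\rk R$.
\end{itemize}
\end{lemma}

Let $Y=\bigcup_RY(R)$. Write $\partial Y$ and $\partial Y(R)$ for the parts lying over $\partial B$. Let $\mu\in H^M_G(Y,\partial Y)$ be the pullback of the orientation class of $(B,\partial B)$.

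\emph{Step 1: $\varepsilon\mu=0$.} Consider the equivariant maps
\[
\Phi_t:Y\to\Omega,\qquad\Phi_t(z,y)=(1-t)\Phi(z)+ty,\qquad0\leq t\leq1.
\]
The map $\Phi_0$ has no zeros. For $t>0$, property $(II)$ gives $\langle y,\Phi_t(z,y)\rangle\geq t$ on $\partial Y$. So $\Phi_t$ is a homotopy of maps of pairs $(Y,\partial Y)\to(\Omega,\Omega\setminus\{0\})$. Pull back the Thom class in $H^N_G(\Omega,\Omega\setminus\{0\})$. Under $\Phi_0$ we get zero. The map $\Phi_1$ is the projection to $B\subset\Omega^G$, so under it we get $\pm\varepsilon\mu$.

\emph{Step 2: $\varepsilon$ vanishes on a large part of $L$.} Let $L_+$ be the subcomplex of the barycentric subdivision of $L$ whose simplices are the chains
\[
\sigma=(R_0\subsetneq\dots\subsetneq R_j),\qquad\rk R_0\geq M+1.
\]
For such a chain $\rk R_j\geq M+j+1$. By $(III)$, the Vietoris--Begle theorem and the five lemma, the map
\begin{equation}
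\label{eq:vb}
H_i(Y(R),\partial Y(R))\longrightarrow H_i(B,\partial B)
\end{equation}
is surjective for $i\leq\rk R-1$ and bijective for $i\leq\rk R-2$.

We construct an equivariant chain map $\Psi:C_j(L_+)\to C_{j+M}(Y,\partial Y)$, from simplicial to singular chains, with $\Psi(\sigma)$ supported in $Y(R_j)$. Since $G$ permutes the simplices freely, by $(I)$ it is enough to define $\Psi$ on one simplex of each orbit. For a vertex $R_0$, take a relative $M$-cycle in $Y(R_0)$ projecting to the fundamental class of $(B,\partial B)$; it exists by the surjectivity of \eqref{eq:vb}. For $j\geq1$, the chain $\Psi(\partial\sigma)$ is a relative cycle in $Y(R_j)$ of dimension $M+j-1\leq\rk R_j-2$. Its image under \eqref{eq:vb} is zero: for $j=1$ it is a difference of two fundamental classes, and for $j>1$ the target group vanishes. So it bounds in $(Y(R_j),\partial Y(R_j))$, and we let $\Psi(\sigma)$ be a chain which it bounds.

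The choice of $\Psi$ on vertices gives $\Psi^*\mu=1\in H^0_G(L_+)$. By (E3) and Step~1, the image of $\varepsilon$ in $H_G^*(L_+)$ is $\pm\Psi^*(\varepsilon\mu)=0$.

\emph{Step 3: the contradiction.} Let $L_-$ be the union of the faces of $L$ of rank at most $M$, and choose a nonzero $u\in\Lambda^M$. The action on $L_-$ is free and $\dim L_-<M$, so $u$ vanishes on $L_-$. In the barycentric subdivision, $L_-$ and $L_+$ are induced subcomplexes on complementary sets of vertices. Hence $L$ is covered by the open sets $L\setminus L_-$ and $L\setminus L_+$, which equivariantly deformation retract to $L_+$ and $L_-$. The class $\varepsilon$ vanishes on the first set and $u$ on the second, so $\varepsilon u$ vanishes on $L$.

On the other hand, $\varepsilon u$ is a nonzero element of $\Lambda^N$ by (E2). Since $\hgt K\geq N+1$, some $G$-complex $X$ with $\eta(X)\geq N+1$ maps equivariantly to $L$. Then $\varepsilon u$ vanishes on $X$ too, contrary to (E1).
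\end{proof}

\section{The sets $Y(R)$ and the proof of Lemma~\ref{lemma:Y}}

If $s=1$, then $D=L$ and $B=\{0\}$, and $Y(R)=R\times\{0\}$ works for any continuous $\phi$. From now on in this section $s\geq2$ and $\phi$ is affine on faces. We apply the construction of \cite[Section~5]{ak} to each face of $L$ separately.

For a polytope $R$, let $D_s(R)\subset R^{*s}$ be its $s$-fold deleted join. Let $\pi:R^{*s}\to R$ be the affine map which is the identity on every factor. We quote two results of Avvakumov and Karasev.

\begin{lemma}[{\cite[Lemma~6.2]{ak}}]
\label{lemma:local}
Every nonempty face $F$ of $R^{*s}$ satisfies
\[
\eta(D_s(R)\cap F)\geq\dim\pi(F)+1.
\]
\end{lemma}

In \cite{ak} the dimension of the polytope is a multiple of $s-1$. This is no restriction, because $R$ is a face of each iterated pyramid over it.

\begin{lemma}[{\cite[Lemma~7.1]{ak}}]
\label{lemma:gluing}
Let $\mathcal S$ be a shellable polytopal subdivision of an $n$-dimensional PL ball. Let $A_W$, $W\in\mathcal S$, be subcomplexes of a finite simplicial complex such that $A_\varnothing=\varnothing$, $A_W\cap A_{W'}=A_{W\cap W'}$ and $\eta(A_W)\geq\dim W+1$. Then $\eta\bigl(\bigcup_WA_W\bigr)\geq n+1$.
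\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:Y}]
A face $R$ of $L$ is the join of pairwise disjoint faces $F_g$ of $K$, $g\in G$. Regrouping the factors identifies $Q=R^{*s}$ with the face of $K^{*r}$ which has $F_g$ in each position $(g,i)\in I$. As the $F_g$ are disjoint, $D\cap Q=D_s(R)$.

For $y\in B$ consider the affine function $\lambda_y=\langle y,\Phi(\,\cdot\,)\rangle$ on $Q$ and the concave function
\[
f_y(x)=\max\{\lambda_y(w):w\in Q,\ \pi(w)=x\}
\]
on $R$. Put
\[
Y(R)=\{(z,y)\in D_s(R)\times B:\lambda_y(z)=f_y(\pi(z))\}.
\]

The function $f_y\circ\pi-\lambda_y$ is concave and nonnegative. So if it vanishes at a relative interior point of a face, it vanishes on that face. Therefore $Y(R)$ is the union, over the nonempty faces $F$ of $D_s(R)$, of the products $F\times B_F$, where $B_F$ is the set of those $y\in B$ for which the barycenter of $F$ maximizes $\lambda_y$ on its $\pi$-fiber. That fiber is a polytope, so $B_F$ is cut out of $B$ by finitely many non-strict linear inequalities. Thus $Y(R)$ is compact and semialgebraic.

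For a face $R'$ of $R$ we have $\pi^{-1}(R')=(R')^{*s}$, which gives $Y(R')\subset Y(R)$. The construction commutes with $G$ because $y$ is fixed by $G$. This proves $(I)$.

A vector $y\in\Omega^G$ has coordinates $y_{(g,i)}=y_i$ with $y_1+\dots+y_s=0$. Hence $\lambda_y$ vanishes at every point $\frac1sx\oplus\dots\oplus\frac1sx$, $x\in R$. So $f_y\geq0$, which proves $(II)$.

For $(III)$, fix $y$. The graph of $f_y$ is a union of faces of the polytope $(\pi,\lambda_y)(Q)\subset R\times\R$. These faces project to a polytopal subdivision $\mathcal S$ of $R$. If that polytope has dimension $\dim R$, then $\mathcal S$ has a single maximal cell. Otherwise the maximal cells come from the facets visible from a generic point high above an interior point of $R$. In both cases $\mathcal S$ is shellable \cite[Theorem~8.12]{ziegler}.

For a cell $W\in\mathcal S$, let $F_W$ be the preimage under $(\pi,\lambda_y)$ of the face lying over $W$. It is a face of $Q$ with $\pi(F_W)=W$. The sets $A_W=D_s(R)\cap F_W$ are subcomplexes of the barycentric subdivision of $Q$. They satisfy $A_W\cap A_{W'}=A_{W\cap W'}$, and their union is the fiber of $Y(R)$ over $y$. Lemmas~\ref{lemma:local} and~\ref{lemma:gluing} now give $(III)$.
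\end{proof}

\section{Depth and the proof of the simplicial case of Lemma~\ref{lemma:height}}

For a chain complex $C$, let $\eta(C)$ be the least degree in which its homology is nonzero, or $\infty$ if there is none. A short exact sequence $0\to C'\to C\to C''\to0$ gives
\begin{equation}
\label{eq:exact}
\eta(C')\geq\min\{\eta(C),\ \eta(C'')-1\},\qquad\eta(C)\geq\min\{\eta(C'),\ \eta(C'')\}.
\end{equation}

Let $C(K)$ be the augmented cellular chain complex of a polytopal complex $K$, graded by rank. Then $\eta(C(K))=\eta(K)$, and joins correspond to tensor products. For sets of vertices $T$ and $E$, let $C(K;T,E)$ be the subquotient of $C(K)$ spanned by the faces which contain $T$ and miss $E$. Define
\[
\depth K=\min_T\eta\bigl(C(K;T,\varnothing)\bigr).
\]

The complex $C(K;T,\varnothing)$ is zero if $T$ lies in no face, and it is $C(K)$ if $T=\varnothing$. Otherwise, let $x$ be a relative interior point of the smallest face containing $T$. Radial projection from $x$ deformation retracts $K\setminus\{x\}$ to the union of the faces not containing $T$. So the homology of $C(K;T,\varnothing)$ in degree $i+1$ is $H_i(K,K\setminus\{x\})$. It follows that an $n$-dimensional Cohen--Macaulay complex has depth at least $n+1$.

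For a vertex $u\notin E$ there is an exact sequence
\[
0\to C(K;T,E\cup\{u\})\to C(K;T,E)\to C(K;T\cup\{u\},E)\to0.
\]
By \eqref{eq:exact} and induction on $|E|$,
\begin{equation}
\label{eq:deletion}
\eta\bigl(C(K;T,E)\bigr)\geq\depth K-|E|.
\end{equation}

The next claim passes from the join to the deleted join one vertex at a time. It is modeled on Meshulam's edge deletion argument for independence complexes \cite{meshulam}.

\begin{claim}
\label{claim:resolution}
Let $K$ be a simplicial complex with vertex set $V$. Then $\eta(D_G(K))$ is at least the minimum of
\[
S=\sum_{g\in G}\eta\bigl(C(K;T_g,E\setminus T_g)\bigr)-|E|
\]
over all $E\subset V$ and all families of faces $T_g\subset E$ such that each vertex of $E$ lies in at least two of the $T_g$.
\end{claim}

\begin{proof}
For disjoint $A,E\subset V$, let $\mathcal C(A,E)$ be the subquotient of $C(K)^{\otimes q}$ spanned by the $q$-tuples of faces in which each vertex of $A$ occurs at most once and each vertex of $E$ occurs at least twice. In particular, $\mathcal C(V,\varnothing)=C(D_G(K))$. For $u\notin A\cup E$ the sequence
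\[
0\to\mathcal C(A\cup\{u\},E)\to\mathcal C(A,E)\to\mathcal C(A,E\cup\{u\})\to0
\]
is exact. Applying \eqref{eq:exact} once for each vertex, we obtain
\[
\eta(D_G(K))\geq\min_{E\subset V}\bigl(\eta(\mathcal C(\varnothing,E))-|E|\bigr).
\]
Filter $\mathcal C(\varnothing,E)$ by the total number of occurrences of vertices of $E$. The successive quotients are direct sums of the complexes $\bigotimes_gC(K;T_g,E\setminus T_g)$, with $(T_g)$ as in the statement. The claim follows from \eqref{eq:exact} and the K\"unneth formula.
\end{proof}

\begin{lemma}[Acyclicity of the deleted join]
\label{lemma:deleted-join}
If a simplicial complex $K$ has $v$ vertices and $\depth K\geq m$, then
\[
\eta(D_G(K))\geq\min\left\{v,\ m-1+\left\lceil\frac q2\right\rceil\right\}.
\]
\end{lemma}

\begin{proof}
Fix $E$ and $(T_g)$ as in Claim~\ref{claim:resolution}, and write
\[
\eta\bigl(C(K;T_g,E\setminus T_g)\bigr)=|T_g|+\eta_g.
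\]
Then $\eta_g\geq0$, and $\eta_g\geq m-|E|$ by \eqref{eq:deletion}. Since $\sum_g|T_g|\geq2|E|$, we have
\begin{equation}
\label{eq:first}
S\geq|E|+\sum_g\eta_g\geq|E|.
\end{equation}
If $E=V$, this gives $S\geq v$. So assume $E\neq V$.

Call a face $T\subset E$ \emph{open} if $T\cup\{u\}$ is a face for some vertex $u\notin E$, and \emph{blocked} otherwise. The empty face is open, and subsets of open faces are open. If $T_g$ is open, then the only generator of degree $|T_g|$ in $C(K;T_g,E\setminus T_g)$ is a boundary, so $\eta_g\geq1$.

If no face is blocked, then \eqref{eq:first} gives
\[
S\geq|E|+q\max\{1,\ m-|E|\}\geq m-1+q,
\]
which is enough.

Otherwise, choose $T$ maximal among the open faces which are contained in some blocked face. We claim that $|T|\geq m-1$. Let $J$ be the set of vertices $w\in E$ such that $T\cup\{w\}$ is a blocked face. It is nonempty by the maximality of $T$. Let $w'$ be a neighbor of $w\in J$ in the link of $T$. Then $w'\in E$, because $T\cup\{w\}$ is blocked. The face $T\cup\{w,w'\}$ is blocked as well, so $w'\in J$ by the maximality of $T$. Thus $J$ is the vertex set of a union of components of the link. The link also has a vertex outside $E$, since $T$ is open. So the link is disconnected, and $C(K;T,\varnothing)$ has nonzero homology in degree $|T|+1$. Hence $|T|+1\geq m$, as claimed.

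For every $g$, either $T_g$ has a vertex outside $T$, or $T_g\subset T$ is open. In both cases
\[
|T_g|+\eta_g\geq|T_g\cap T|+1.
\]
Each vertex of $T$ lies in at least two of the $T_g$, so summation over $g$ gives
\[
S\geq2(m-1)+q-|E|.
\]
Adding this to $S\geq|E|$, we get $S\geq m-1+q/2$. Since $S$ is an integer or $\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the simplicial case of Lemma~\ref{lemma:height}]
Apply (H1) and Lemma~\ref{lemma:deleted-join} with $m=n+1$, noting that $\lceil q/2\rceil=1+\lfloor(q-1)/2\rfloor$.
\end{proof}

\begin{remark}
Claim~\ref{claim:resolution} has one more consequence. Let $K$ be the complex of independent sets of a graph with $N+1$ vertices and maximum degree $\delta\geq1$, and suppose that $q\geq4\delta$. Put $U=V\setminus E$, and let $U_g$ be the set of vertices of $U$ with no neighbor in $T_g$. Then $\eta_g$ is the value of $\eta$ for the independence complex on $U_g$, so $\eta_g\geq|U_g|/(2\delta)$ by the total domination bound of \cite{meshulam}. With $a=\sum_g|T_g|-2|E|\geq0$, counting the edges between $E$ and $U$ gives $\sum_g|U_g|\geq(q-2\delta)|U|-\delta a$. Hence
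\[
S\geq|E|+a+|U|-a/2\geq N+1,
\]
and Theorem~\ref{theorem:zero} provides a Tverberg $r$-tuple of independent sets. For $r=q$ this is the linear bound conjectured by Engstr\"om \cite[Conjecture~3.9]{engstrom}, which was proved in \cite{bb2} for graphs whose blocks are chordal or are cycles.
\end{remark}

\section{Non-simplicial faces and the proof of the polytopal case of Lemma~\ref{lemma:height}}

The \emph{excess} of a polytope is its number of vertices minus its rank. Equivalently, it is the dimension of the space of affine dependencies among the vertices. The excess does not increase on passing to a face, and it is zero exactly for simplices.

\begin{lemma}[Discarding non-simplices]
\label{lemma:excess}
Suppose that every face of a polytopal complex $K$ has excess at most $j$. Let $K_0$ be the subcomplex of those faces which are simplices. Then $K_0$ has the same vertices as $K$, and
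\[
\depth K_0\geq\depth K-j.
\]
\end{lemma}

\begin{proof}
Let $j\geq1$, and let $K'$ be the subcomplex of faces of excess less than $j$. By induction on $j$ it is enough to show that $\depth K'\geq\depth K-1$.

Let $F$ have excess $j$. A face of $F$ has excess $j$ if and only if it contains the support of every affine dependency among the vertices of $F$. This condition is preserved by intersections, so $F$ has a unique minimal face of excess $j$. Conversely, every face of $K$ containing a face of excess $j$ has excess exactly $j$. So for every set of vertices $T$ there is an exact sequence
\[
0\to C(K';T,\varnothing)\to C(K;T,\varnothing)\to\bigoplus_HC(K;T\cup V(H),\varnothing)\to0,
\]
where $H$ runs over the minimal faces of excess $j$ and $V(H)$ is the vertex set of $H$. The last two terms have $\eta\geq\depth K$, and \eqref{eq:exact} finishes the proof.
\end{proof}

The following lemma is a relative of Gr\"unbaum's theorem that every polytope refines a simplex \cite[Theorem~11.1.1]{grunbaum}.

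\begin{lemma}[Passing to a facet]
\label{lemma:facet}
If $F$ is a facet of a polytope $P$, then $\hgt P\geq\hgt F+1$.
\end{lemma}

\begin{proof}
Let $A$ be the set of vertices of $P$ outside $F$. For a face $H$ of $F$, possibly empty, let $P_H$ be the union of the faces of $P$ whose vertices all lie in $V(H)\cup A$.

We first show that $P_H$ is contractible. Take an affine function which is positive at the vertices of $H$ and negative at the other vertices of $F$. Add a large multiple of an affine function which vanishes on $F$ and is positive on $A$. The result $\ell$ is positive on $V(H)\cup A$ and negative at all other vertices. Go through the faces of $P$ on which $\ell$ takes both signs, in order of decreasing dimension, and in each of them project radially from a relative interior point where $\ell<0$. This deformation retracts the nonempty convex set $P\cap\{\ell>0\}$ to $P_H$.

Now let $F*a$ be a pyramid over $F$. Since the $P_H$ are contractible and increase with $H$, the inclusion of $F$ extends, face by face, to a continuous map $F*a\to P$ sending each $H*a$ into $P_H$. Of two disjoint faces of the pyramid at most one contains $a$, so their images lie in disjoint subcomplexes of $P$. By (H1)--(H3), $\hgt P\geq\hgt(F*a)\geq\hgt F+1$.
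\end{proof}

\begin{lemma}[Height of a polytope]
\label{lemma:polytope}
Let $0\leq j\leq\max\{1,\lfloor(q-1)/4\rfloor\}$. Every $n$-dimensional polytope $P$ of excess at least $j$ has $\hgt P\geq n+1+j$.
\end{lemma}

\begin{proof}
We use induction on $n$; the case $n=0$ is (H1). If some facet has excess at least $j$, we are done by induction and Lemma~\ref{lemma:facet}. So assume that all proper faces have excess at most $j-1$. In particular $j\geq1$ and $n\geq2$.

Suppose first that $q\geq4j+1$. The sphere $\partial P$ has depth at least $n$. By Lemma~\ref{lemma:excess}, its simplices form a complex of depth at least $n-j+1$, with at least $n+1+j$ vertices. Lemma~\ref{lemma:deleted-join}, (H1) and (H3) give
\[
\hgt P\geq\min\{n+1+j,\ n-j+\lceil q/2\rceil\}=n+1+j.
\]

In the remaining case $j=1$, so $P$ is simplicial and is not a simplex. Its dual is simple and has a $2$-face which is not a triangle. Indeed, otherwise any two neighbors of a vertex of the dual would be adjacent, its graph would be complete, and it would be a simplex. Dually, $\partial P$ contains a join $\sigma*Z$, where $\sigma$ is a simplex with $n-2$ vertices and $Z$ is a cycle of length at least $4$.

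The cycle $Z$ is a subdivision of the $4$-cycle $S^0*S^0$, so $\hgt Z\geq2\hgt S^0$ by (H2) and (H3). The deleted join $D_G(S^0)$ is the complete bipartite graph $K_{q,q}$ without a perfect matching. It is connected because $q\geq3$, so $\hgt S^0\geq2$. Therefore $\hgt P\geq(n-2)+4=n+2$.
\end{proof}

\begin{proof}[Proof of the polytopal case of Lemma~\ref{lemma:height}]
Put $j=\min\{k,\ v-n-1\}\geq0$. We must show that $\hgt K\geq n+1+j$. If some $n$-dimensional face has excess at least $j$, this follows from Lemma~\ref{lemma:polytope} and (H3).

Otherwise $j\geq1$. For a maximal face $F$, the complex $C(K;V(F),\varnothing)$ has a single generator, so $\rk F\geq\depth K\geq n+1$. Thus every face lies in an $n$-dimensional one and has excess at most $j-1$. By Lemma~\ref{lemma:excess}, $\depth K_0\geq n+2-j$. Lemma~\ref{lemma:deleted-join}, (H1) and (H3) give
\[
\hgt K\geq\min\{v,\ n+1-j+\lceil q/2\rceil\}.
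\]
Finally, $\lceil q/2\rceil\geq2j$, since either $j=1$ and $q\geq3$, or $q\geq4j+1$. So the right-hand side is at least $n+1+j$.
\end{proof}

\section{Polytopes sliced into simplices and the proof of Theorem~\ref{theorem:lower}}
\label{section:lower}

\begin{proof}[Proof of Theorem~\ref{theorem:lower}]
Let $\Delta\subset\R^{n-1}$ be an $(n-1)$-dimensional simplex with the origin in its interior. Since $n\leq d(r-1)$, there is an affine map $\psi:\R^{n-1}\to\R^{d-1}$ which sends the $n$ vertices of $\Delta$ to the $d$ vertices of a $(d-1)$-dimensional simplex, at most $r-1$ to each. The restriction of $\psi$ to $\Delta$ has no Tverberg $r$-tuple. Indeed, a common point would have a positive barycentric coordinate at some vertex of the target, and each of the $r$ disjoint faces would contain a vertex mapped there. The same holds for every dilate of $\Delta$.

Choose a positive concave piecewise linear function $\rho$ on $[0,1]$, and put
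\[
P=\{(x,t)\in\R^{n-1}\times[0,1]:x\in\rho(t)\Delta\},\qquad\phi(x,t)=(\psi(x),t).
\]
Then $P$ is an $n$-dimensional convex polytope. It has $n$ vertices over each breakpoint of $\rho$, so the number of vertices can be arbitrarily large.

Suppose that $r$ pairwise disjoint faces of $P$ have a common image point with last coordinate $t$. They meet the slice $\rho(t)\Delta\times\{t\}$ in pairwise disjoint faces of that slice. These faces form a Tverberg $r$-tuple of $\psi$ on $\rho(t)\Delta$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} S.~Avvakumov and R.~Karasev. The affine Tverberg theorem revisited. arXiv:2609.12483, 2026.

\bibitem{bk} I.~B\'ar\'any and G.~Kalai. Helly-type problems. \emph{Bull. Amer. Math. Soc.}, 59:471--502, 2022.

\bibitem{bss} I.~B\'ar\'any, S.~B. Shlosman, and A.~Sz\H ucs. On a topological generalization of a theorem of Tverberg. \emph{J. London Math. Soc. (2)}, 23:158--164, 1981.

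\bibitem{bb1} M.~Blagojevi\'c and P.~V.~M. Blagojevi\'c. The number of Tverberg partitions beyond prime powers. arXiv:2610.32086, 2026.

\bibitem{bb2} M.~Blagojevi\'c and P.~V.~M. Blagojevi\'c. Tverberg graphs beyond prime powers. arXiv:2611.41670, 2026.

\bibitem{bz} P.~V.~M. Blagojevi\'c and G.~M. Ziegler. Beyond the Borsuk--Ulam theorem: the topological Tverberg story. In \emph{A Journey Through Discrete Mathematics}, pages 273--341. Springer, 2017.

\bibitem{brown} K.~S. Brown. \emph{Cohomology of Groups}. Springer, 1982.

\bibitem{engstrom} A.~Engstr\"om. A local criterion for Tverberg graphs. \emph{Combinatorica}, 31:321--332, 2011.

\bibitem{frick} F.~Frick. Counterexamples to the topological Tverberg conjecture. arXiv:1502.00947, 2015.

\bibitem{grunbaum} B.~Gr\"unbaum. \emph{Convex Polytopes}. Springer, second edition, 2003.

\bibitem{hktt} S.~Hasui, D.~Kishimoto, M.~Takeda, and M.~Tsutaya. Tverberg's theorem for cell complexes. \emph{Bull. London Math. Soc.}, 55, 2023. arXiv:2101.10596.

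\bibitem{mw} I.~Mabillard and U.~Wagner. Eliminating higher-multiplicity intersections, I. A Whitney trick for Tverberg-type problems. arXiv:1508.02349, 2015.

\bibitem{meshulam} R.~Meshulam. Domination numbers and homology. \emph{J. Combin. Theory Ser. A}, 102:321--330, 2003.

\bibitem{ozaydin} M.~\"Ozaydin. Equivariant maps for the symmetric group. Preprint, 1987.

\bibitem{sarkaria} K.~S. Sarkaria. Tverberg's theorem via number fields. \emph{Israel J. Math.}, 79:317--320, 1992.

\bibitem{simon} S.~Simon. Topological Tverberg theorems for products of polytopes. arXiv:2608.02979, 2026.

\bibitem{sz} P.~Sober\'on and S.~Zerbib. The B\'ar\'any--Kalai conjecture for certain families of polytopes. Preprint, 2024.

\bibitem{spanier} E.~H. Spanier. \emph{Algebraic Topology}. McGraw-Hill, 1966.

\bibitem{tverberg} H.~Tverberg. A generalization of Radon's theorem. \emph{J. London Math. Soc.}, 41:123--128, 1966.

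\bibitem{volovikov} A.~Yu. Volovikov. On a topological generalization of the Tverberg theorem. \emph{Math. Notes}, 59:324--326, 1996.

\bibitem{ziegler} G.~M. Ziegler. \emph{Lectures on Polytopes}. Springer, 1995.

\end{thebibliography}

\end{document}
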